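\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{col}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sinl}{sl}
\DeclareMathOperator{\cosl}{cl}
\DeclareMathOperator{\re}{Re}

\title{On Minimal Hypersurfaces Separable in Pairs of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the minimal hypersurfaces
$$F(x_1,x_2)=G(x_3,x_4)$$
of $\R^4$. Besides cylinders and rotational hypersurfaces there are only
helicoidal cones and Tkachev's lemniscatic hypersurface. For $n\ge5$, a sum
of functions of at most two variables each yields only cylinders, rotational
hypersurfaces and superposed helicoids in $\R^n$. For nonzero constant mean
curvature, separation of variables characterises the Delaunay hypersurfaces
and the cylinders over them in every dimension.
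\end{abstract}

\section{Introduction}
This note determines the minimal hypersurfaces of $\R^2\times\R^2$ that are
swept out by products of plane curves. Call a hypersurface of $\R^n$ a
\emph{cylinder} if it is tangent to a nonzero constant vector field. Call it
\emph{rotational} if it is tangent to the infinitesimal rotation about an
affine subspace of codimension two. Let $\sinl$ be the lemniscatic sine, the
odd elliptic function with $(\sinl')^2=1-\sinl^4$ and $\sinl'(0)=1$.

\begin{thm}
Let $M\subset\R^4$ be a minimal hypersurface with an equation
$F(x_1,x_2)=G(x_3,x_4)$. If $M$ is neither a cylinder nor rotational then, up
to similarity, it is a cone $\arg z_1=c\arg z_2$ in $\mathbb C^2$ or the
lemniscatic hypersurface
\begin{equation}
\sinl x_1\,\sinl x_2=\sinl x_3\,\sinl x_4 .
\label{lemn}
\end{equation}
\end{thm}

The elliptic solution has no counterpart in higher dimensions.

\begin{thm}
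Let $M\subset\R^n$, $n\ge4$, be a minimal hypersurface with an equation
\begin{equation}
F_1+\dots+F_k=0,
\label{sum}
\end{equation}
whose terms depend on disjoint groups of at most two Cartesian coordinates.
Then $M$ is a cylinder, or is rotational, or is similar to (\ref{lemn}) or to
a superposition of helicoids
\begin{equation}
c_0x_0+c_1\arg z_1+\dots+c_m\arg z_m=0 .
\label{hel}
\end{equation}
Here $m=\lfloor n/2\rfloor$, $z_j\in\mathbb C$, and $x_0$ is present only for
odd $n$.

If no term of two variables is a function of the distance to a point, the
alternative ``rotational'' may be replaced by the following two:
\begin{enumerate}
\item $M$ is similar to $|y|^2=\Phi(x_1,x_2)$, with $y\in\R^{n-2}$;
\item $M$ is similar to the cone $(s-1)|x|^2=(r-1)|y|^2$ in
$\R^r\times\R^s$, with $r,s\ge2$.
\end{enumerate}
\end{thm}

For nonzero mean curvature the size of the groups does not matter.

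\begin{thm}
Let $M\subset\R^n$ have nonzero constant mean curvature.
\begin{enumerate}
\item If $M$ has an equation $F(x)=G(y)$ on $\R^r\times\R^s$, with $r,s\ge2$,
then $M$ is a cylinder or is rotational.
\item If $M$ has an equation $f_1(x_1)+\dots+f_n(x_n)=0$, then it is the
product of $\R^{n-m}$ with a Delaunay hypersurface of $\R^m$, for some
$2\le m\le n$.
\end{enumerate}
\end{thm}

\noindent{\bf Remarks:} $(i)$ All terms are assumed to be $C^2$, and $M$ is a
connected open part of the regular zero set of the equation. Since $M$ is real
analytic, we identify hypersurfaces that share an open piece. A Delaunay
hypersurface of $\R^m$ is an $O(m-1)$-invariant one of constant mean
curvature; for $m=2$ it is a circle.\newline
$(ii)$ Theorem 1 is sharp. The two explicit families are minimal, and every
cylinder or rotational hypersurface of $\R^4$ has locally the required form in
suitable coordinates.\newline
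$(iii)$ When a term of (\ref{sum}) is itself radial and $n\ge5$, we assert
only that $M$ is rotational. We do not list these hypersurfaces.\newline
$(iv)$ A version of Theorem 2 for groups of any size would involve all
\emph{perfectly harmonic} functions, the solutions of
$\Delta u=\Delta_\infty u=0$. Their classification is a problem posed in
\cite{HT}. Corollary 1 below allows one group of arbitrary size.

\medskip
Few minimal hypersurfaces are known in closed form, and many of those come
from separating variables. The surfaces $f(x)+g(y)+h(z)=0$ were found by
Weingarten \cite{W} and Fr\'echet \cite{Fr}. Hoppe's lectures \cite{HoL},
which report on work with Choe and Tkachev, treat sums of functions of one
variable for $n\ge4$; we claim no novelty for that case. The hypersurface
(\ref{lemn}) appears there in terms of the $\wp$-function. It was discovered
by Tkachev, who has recently described its singularities, symmetries and
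topology \cite{T}.

Terms of two variables give further examples. Among them are Lawson's cones
\cite{L} and the hypersurfaces (\ref{hel}), which come from Hoppe's principle
that perfectly harmonic functions may be superposed \cite{HoS,HT}. Sergienko
and Tkachev classified the surfaces $\re h(z)=f(x)$ in $\R^3$ with $h$
holomorphic (see \cite{ST}). In these constructions the terms of two variables
are harmonic by assumption. To our knowledge it was not known what arbitrary
functions of two variables produce, and Theorems 1 and 2 decide this. For
nonzero mean curvature, Hasanis and L\'opez \cite{HL} proved that a surface
$f(x)+g(y)+h(z)=0$ in $\R^3$ is a surface of revolution. Theorem 3 extends
their result to all dimensions, and relies on it when only three variables
occur.

\section{Proofs}
The argument has three stages. We first differentiate the mean curvature
equation along the level sets of the terms. This eliminates one term and
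leaves two partial differential equations for the other. For a term $F$ of two
variables we then convert these into ordinary differential equations for their
coefficients. Finally we compare the equations that come from different terms.

The second stage is the decisive one. Following a classical device of surface
theory, we take $F$ and $|\nabla F|^2$ as coordinates. Flatness of the plane
then forces the square of their Jacobian to be a quartic polynomial in the
second coordinate. Its coefficients supply the differential equations, and its
positivity removes several of their solutions.

Let $M$ be given by (\ref{sum}), for the moment with $k\ge2$ groups of any
size, and let it have constant mean curvature $H$ (the sum of the principal
curvatures). We shrink $M$ whenever convenient. If some $\nabla F_i$ vanishes
on an open piece of $M$ then $M$ is a cylinder, so we assume that no
$\nabla F_i$ vanishes.

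The terms may be taken analytic. If $k\ge3$, then $\nabla F_i/|\nabla F_j|$ is
determined by the analytic unit normal of $M$, and we can move the $i$th group
of variables while freezing the $j$th. If the equation is $F(x)=G(y)$, we
compose both sides with one function so that $G(y_0+\tau e)=\tau$ along a
transversal line. The implicit function theorem, applied to $M$, then shows
that $F$ is analytic, and in turn that $G$ is.

For a function $F$ put
$$
A=|\nabla F|^2,\qquad D=\Delta F,\qquad
E=\Delta_\infty F=\tfrac12\nabla F\cdot\nabla A,\qquad K=AD-E,
$$
and attach an index for the terms $F_i$. Note that $K$ is multiplied by
$\chi'^3$ when $F$ is replaced by $\chi\circ F$. With $u_i=F_i$, the mean
curvature equation is
\begin{equation}
\sum_i K_i+\sum_{i\ne j}A_iD_j=H\Big(\sum_i A_i\Big)^{3/2},
\qquad u_1+\dots+u_k=0 .
\label{mc}
\end{equation}

Call a term \emph{parallel} if $A_i$ is constant on its level sets, and
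\emph{free} otherwise. For a free term we may assume $dF_i\wedge dA_i\ne0$.
For a parallel term $E_i$ is constant on level sets, and by (\ref{mc}) so is
$D_i$. By the theorem of Levi-Civita and Segre \cite{S}, a function whose $A$
and $D$ are constant on level sets is locally a function of the distance to an
affine subspace. Hence \emph{a parallel term of two or more variables makes
$M$ a cylinder or rotational.}

For a term $f_j$ of one variable, $dA_j/du_j=2f_j''$. A sum of two or more
such terms is therefore parallel exactly when all the $f_j''$ equal one
constant $a$. The sum is then affine if $a=0$, and otherwise is
$\frac a2|y|^2$ plus a constant, after a translation.

\begin{lem}
Let $F(x)=G(y)$ have constant mean curvature $H$, with $F$ and $G$ free, and
put $B=|\nabla G|^2$. Then $H=0$. After composing $F$ and $G$ with a common
function, there are functions $\phi,\psi,\delta$ of the level $t$ such that
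\begin{align}
\Delta F&=\phi,& K_F&=\psi A-\delta,\label{sysF}\\
\Delta G&=\psi,& K_G&=\phi B-\delta.\label{sysG}
\end{align}
\end{lem}
\noindent{\it Proof:}
On the product of the level sets $F=t$ and $G=t$, equation (\ref{mc}) reads
\begin{equation}
K_F-K_G+B\,\Delta F-A\,\Delta G=H(A+B)^{3/2}.
\label{two}
\end{equation}
As a function of $x$, the left side lies in the span of $1$, $A$, $\Delta F$
and $K_F$. Both $A$ and $B$ range over intervals. The functions
$A\mapsto(A+B)^{3/2}$ are linearly independent for distinct $B$, because their
branch points differ. Thus $H=0$.

Differentiate (\ref{two}) once along each level set. This gives
$dB\,d(\Delta F)=dA\,d(\Delta G)$. Hence $d(\Delta F)=\alpha\,dA$ and
$d(\Delta G)=\alpha\,dB$ along the level sets, with a common
$\alpha=\alpha(t)$. Since $\Delta(\chi\circ F)=\chi'\Delta F+\chi''A$,
composition with a nonconstant solution of $\chi''+\alpha\chi'=0$ makes
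$\alpha=0$. Now $\Delta F=\phi(t)$ and $\Delta G=\psi(t)$, and (\ref{two})
says that $K_F-\psi A=K_G-\phi B$. Both sides must be a function
$-\delta(t)$.
\hfill$\square$

\medskip
\noindent{\it Proof of Theorem 3:}
In the first part, Lemma 1 shows that $F$ or $G$ is parallel, which suffices.

In the second part, discard the variables whose $f_i$ is constant, and let $m$
variables remain. If $m=2$ we have a circle, and if $m=3$ we apply \cite{HL}.
Let $m\ge4$, and call two indices equivalent if they coincide or if their
$f''$ equal the same constant. By Lemma 1 the sum cannot be split into two
free parts, so there are no two disjoint inequivalent pairs.

It follows that some class has at least $m-1$ members. Indeed, if $i$ and $j$
are inequivalent then the other $m-2\ge2$ indices lie in one class. This class
must contain $i$ or $j$, as otherwise we could pair each of them with one of
its members. So $m-1$ of the terms add up to $\frac a2|y|^2$ plus a constant,
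or to an affine function. In the first case we have a Delaunay hypersurface.
In the second we have a cylinder over a plane curve, which must be a circle.
\hfill$\square$

\medskip
From now on $H=0$.

\begin{lem}
Let $F(x,y)$ be a free function of two variables satisfying (\ref{sysF}), and
put $R=\frac14(F_xA_y-F_yA_x)^2>0$. There is a constant $p$ such that
\begin{equation}
R=pA^4-\psi'A^3+\tfrac12\big(\delta'+\psi(\phi-2\psi)\big)A^2
-\delta(\phi-2\psi)A-\delta^2
\label{quartic}
\end{equation}
and
\begin{align}
\psi''-2p(3\phi-2\psi)&=0,\label{o1}\\
\delta''+\psi\phi'-7\phi\psi'+16p\,\delta&=0,\label{o2}\\
2\psi\delta'-\delta(\phi'+4\psi')+\phi\psi(\phi-2\psi)&=0.\label{o3}
\end{align}
\end{lem}
\noindent{\it Proof:}
Use $t=F$ and $A$ as coordinates. The area element is $dt\,dA/(2\sqrt R)$, and
$E=(\phi-\psi)A+\delta$. Since $A|\nabla A|^2=4E^2+4R$, we have
$$
\nabla F=A\,\partial_t+2E\,\partial_A,\qquad
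\nabla A=\frac{2E}{A}\nabla F+\frac{4R}{A}\,\partial_A .
$$
The equation $\operatorname{div}\nabla F=\phi$ becomes
\begin{equation}
AR_t+2ER_A=2(\phi-2\psi)R .
\label{transport}
\end{equation}
If $\omega$ is the angle of $\nabla F$, direct differentiation gives
$$
2(-\omega_y,\omega_x)=\frac{\nabla A-2\Delta F\,\nabla F}{A}
=-\frac{2K}{A^2}\nabla F+\frac{4R}{A^2}\,\partial_A .
$$
The left side has divergence zero. Taking the divergence of the right side, we
find
\begin{align*}
AR_A-4R&=A\,(AK_t+2\psi E+\phi K)-4EK\\
&=\psi'A^3-\big(\delta'+\psi(\phi-2\psi)\big)A^2
+3\delta(\phi-2\psi)A+4\delta^2 .
\end{align*}
Integration in $A$ gives (\ref{quartic}), with $p=p(t)$. Write
$R=\sum r_j(t)A^j$. The coefficient of $A^j$ in (\ref{transport}) yields
$$
r_{j-1}'+2\big((j-1)\phi-(j-2)\psi\big)r_j+2(j+1)\delta\,r_{j+1}=0 .
$$
For $j=5$ this says $p'=0$. For $j=4,3,2$ it gives (\ref{o1}), (\ref{o2}) and
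(\ref{o3}).
\hfill$\square$

\medskip
Three kinds of solution will arise, and we identify the corresponding
functions now. By an \emph{angle} we mean a function $c\arg(z-z_0)+c'$ of
$z=x+iy$.

\begin{lem}
Let $F$ be as in Lemma 2.
\begin{enumerate}
\item[(a)] If $\phi$ and $\psi$ are constant, then $\psi=0$ and $p\phi=0$. If
also $p=0$, then $F$ is a quadratic polynomial.
\item[(b)] If $\phi=at$, $\psi=bt$ and $\delta=d\,t^3$, with constants $a,b,d$
and $(a,b)\ne(0,0)$, then $\log|F|$ has constant derivative in some fixed
direction.
\item[(c)] If $\phi=\psi=0$, then $F=\re h(z)$ with $h$ holomorphic, and
$$
h'^2=g(h),\qquad g''=\kappa g,\qquad 4\delta(t)=\partial_t|g(t+iv)|^2,
$$
where $\kappa$ is a real constant. If also $\delta=0$, then $F$ is an angle.
\end{enumerate}
\end{lem}
\noindent{\it Proof:}
In an orthonormal frame whose first vector is $\nu=\nabla F/\sqrt A$, the
Hessian of $F$ has diagonal entries $E/A$ and $K/A$, and off-diagonal entry
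$\pm\sqrt R/A$.

(a) Suppose $\psi\ne0$. Then (\ref{o3}) gives $2\delta'=-\phi(\phi-2\psi)$. If
$p=0$, formula (\ref{quartic}) becomes
$R=-\big(\delta+\frac12(\phi-2\psi)A\big)^2$, contrary to $R>0$. If $p\ne0$,
then (\ref{o1}) gives $3\phi=2\psi$, so $\delta'=\phi^2\ne0$, whereas
(\ref{o2}) gives $\delta=0$. Hence $\psi=0$, and $p\phi=0$ by (\ref{o1}).

If $p=0$, the Hessian has determinant $(EK-R)/A^2=-\delta'/2$, which is
constant by (\ref{o2}). Its trace is constant too. So $F_{zz}$ is holomorphic
and of constant modulus, and $F$ is quadratic.

(b) Equation (\ref{o2}) gives $d=ab$ and $pab=0$, while (\ref{o1}) gives
$p(3a-2b)=0$. Thus $p=0$ and
$$R=-b\,(A-at^2)^2(A+bt^2).$$
The Hessian of $f=\log|F|$ is therefore
$$
-\frac{A-at^2}{t^2A}
\begin{pmatrix}A+bt^2&\rho\\ \rho&-bt^2\end{pmatrix},
\qquad \rho^2=-bt^2(A+bt^2)\ne0 .
$$
It has rank one. A unit vector $e$ in its kernel is not parallel to $\nu$, and
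satisfies $(e\cdot\nu)^2=-bt^2/A$. That is, $(e\cdot\nabla f)^2=-b$.
Differentiating, and using that $e$ lies in the kernel, we get
$de\cdot\nabla f=0$. Also $de\cdot e=0$. Hence $e$ is constant.

(c) Here $F$ is harmonic, so $F=\re h$. Define $g$ by $h'^2=g(h)$, and use
$h=t+iv$ as a conformal coordinate. Then $A=|g|$ and
$\delta=E=\frac14\partial_t|g|^2$. It follows that
$$0=\partial_t\partial_v|g|^2=i(g''\bar g-g\overline{g''}).$$
So the holomorphic function $g''/g$ is real, and hence constant. (This is in
effect Hille's Pythagorean equation \cite{Hi}.) If $\delta=0$, then $g'/g$ is
an imaginary constant $ik$, and $k\ne0$ because $F$ is free. Thus $e^{-ikh/2}$
is affine in $z$ and $F$ is an angle, as was shown by Aronsson \cite{Ar}.
\hfill$\square$

\medskip
We can now compare the two sides of an equation in $\R^4$.

\begin{lem}
Let $F$ and $G$ be free functions of two variables satisfying (\ref{sysF}) and
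(\ref{sysG}). Then either $\phi=\psi=0$, or the hypersurface $F=G$ is a
cylinder.
\end{lem}
\noindent{\it Proof:}
Lemma 2 applies to $G$ as well. It gives
(\ref{o1})$^*$--(\ref{o3})$^*$, where the star means that $\phi$ and $\psi$
are exchanged and $p$ is replaced by a constant $q$. By (\ref{o1}) and
(\ref{o1})$^*$, the functions $\phi$ and $\psi$ are exponential polynomials.
Assume that they do not both vanish. The difference of (\ref{o2}) and
(\ref{o2})$^*$ is
\begin{equation}
\phi\psi'-\psi\phi'=2(p-q)\,\delta .
\label{wron}
\end{equation}

We first show that $p=q$. Suppose not, so that (\ref{wron}) determines
$\delta$. Let $\lambda\in\mathbb C$ be an exponent of greatest modulus in the
pair $(\phi,\psi)$. Let $(a,b)\,t^le^{\lambda t}$, with $(a,b)\ne(0,0)$, be
the term of highest degree with this exponent. In a product of three factors,
the exponent $3\lambda$ can only arise as $\lambda+\lambda+\lambda$. By
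(\ref{wron}), the coefficient of $e^{2\lambda t}$ in $\delta$ has degree less
than $2l$. So the terms $t^{3l}e^{3\lambda t}$ of (\ref{o3}) and
(\ref{o3})$^*$ give
$$ab(a-2b)=ab(b-2a)=0 .$$
Thus $ab=0$, and by symmetry we may take $b=0$.

The term $t^le^{\lambda t}$ of (\ref{o1}) now gives $p=0$. Hence $\psi$ is
affine, $q\ne0$, and (\ref{o1})$^*$ gives
$$
\phi=\tfrac32\psi+c\,e^{\mu t}+\tilde c\,e^{-\mu t},\qquad \mu^2=-4q .
$$
Since $a\ne0=b$, we have $\phi\ne\frac32\psi$ and may assume $c\ne0$. By
(\ref{wron}), the coefficient of $e^{\mu t}$ in $\delta$ is
$2c(\psi'-\mu\psi)/\mu^2$. The coefficient of $e^{2\mu t}$ in (\ref{o3}) is
then $c^2(3\psi-2\psi'/\mu)$. As $\psi$ is affine, this forces $\psi=0$. But
then $\delta=0$ and $R=0$, a contradiction.

So $p=q$, and by (\ref{wron}) the functions $\phi$ and $\psi$ are linearly
dependent. We next show that $p=0$. Otherwise (\ref{o1}) and (\ref{o1})$^*$
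give $0=\phi\psi''-\psi\phi''=6p(\phi^2-\psi^2)$, whence
$$
\psi=\epsilon\phi,\qquad \phi''=\mu^2\phi,\qquad
\mu^2=2p(3\epsilon-2),\qquad \epsilon=\pm1 .
$$
Choose the sign of $\mu$ so that $\phi$ contains a term $ce^{\mu t}$ with
$c\ne0$. Equation (\ref{o2}) is $\delta''+16p\delta=6\epsilon\phi\phi'$. The
exponents $\pm\sigma$ of its homogeneous solutions have $\sigma^2/\mu^2=-8$ or
$8/5$, so they are not integer multiples of $\mu$. Since
$4\mu^2+16p=24\epsilon p$, the coefficient $d$ of $e^{2\mu t}$ in $\delta$
satisfies $\mu d=\frac12(3\epsilon-2)c^2$. On the other hand, the term
$e^{3\mu t}$ of (\ref{o3}) gives $\mu d=(\epsilon-2)c^2$. Together these
require $\epsilon=-2$, which is absurd.

Therefore $p=q=0$, and $\phi$, $\psi$ are linearly dependent affine functions.
They are not both constant, since Lemma 3(a) applied to $F$ and $G$ would make
both vanish. After a shift of $t$ we have $\phi=at$ and $\psi=bt$. Then
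$\delta=abt^3+d_1t+d_0$ by (\ref{o2}). Equations (\ref{o3}) and
(\ref{o3})$^*$ reduce to
$$d_1(a+2b)=d_1(b+2a)=0,\qquad d_0(a+4b)=d_0(b+4a)=0,$$
so $d_0=d_1=0$. By Lemma 3(b), each of $\log|F|$ and $\log|G|$ has constant
derivative in a fixed direction of its own plane. A nonzero combination of
these two directions annihilates $\log|F|-\log|G|$, and we have a cylinder.
\hfill$\square$

\medskip
\noindent{\it Proof of Theorem 1:}
We may assume that $F$ and $G$ are free and that $M$ is not a cylinder. By
Lemmas 1 and 4, both functions are then described by Lemma 3(c), with the same
$\delta$. Let $z$ and $w$ be complex coordinates on the two planes. If
$\delta=0$, both functions are angles and $M$ is a cone $\arg z=c\arg w$.

Suppose $\delta\ne0$. Solving $g''=\kappa g$ shows that
$\delta''=4\kappa\delta$, so $\kappa$ is the same for $F$ and $G$. Rescaling
$t$, we may take $\kappa=0$, $4$ or $-4$.

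If $\kappa=0$, then $g=c(h-h_0)$ and $2\delta=|c|^2(t-\re h_0)$. So $|c|$ and
$\re h_0$ are common to both sides, and $h=h_0+\frac c4(z-z_0)^2$. Thus $M$ is
the Clifford cone $\re z^2=\re w^2$, which is rotational.

If $\kappa=4$, put $\zeta=e^h$. We have $g=\alpha\zeta^2+\beta\zeta^{-2}$ and
$\delta=|\alpha|^2e^{4t}-|\beta|^2e^{-4t}$. So $|\alpha|$ and $|\beta|$ are
common to both sides, and they are nonzero because $F$ is free. A shift of $t$
makes them equal. Adding an imaginary constant to each $h$ then gives
$\alpha=-\beta$.

If $\kappa=-4$, put $\zeta=e^{ih}$. Again $g=\alpha\zeta^2+\beta\zeta^{-2}$,
and now $2\delta=\partial_t\re(\alpha\bar\beta e^{4it})$. So
$\alpha\bar\beta\ne0$ is common to both sides. A shift of $t$ makes it
negative. Adding an imaginary constant to each $h$ again gives
$\alpha=-\beta$.

In the last two cases $\zeta'^2=\pm\beta(1-\zeta^4)$, with the same $|\beta|$
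on both sides. Hence $M$ is similar to
\begin{equation}
|\sinl z|=|\sinl w|\qquad\text{or}\qquad \arg\sinl z=\arg\sinl w .
\label{holo}
\end{equation}
It remains to identify these with (\ref{lemn}). Let $z=x+iy$, $\xi=\sinl x$,
$\eta=\sinl y$, $P=\xi\sinl'y$ and $Q=\eta\sinl'x$. Euler's addition theorem
and the relation $\sinl(iy)=i\sinl y$ give
$$
\sinl(x\pm y)=\frac{P\pm Q}{1+\xi^2\eta^2},\qquad
\sinl z=\frac{P+iQ}{1-\xi^2\eta^2},
$$
and therefore
$$
\sinl(x+y)\sinl(x-y)=\frac{\xi^2-\eta^2}{1+\xi^2\eta^2},\qquad
|\sinl z|^2=\frac{\xi^2+\eta^2}{1-\xi^2\eta^2}.
$$
The lemniscatic cosine $\cosl$ is a real translate of $\sinl$, and
$\cosl^2x=(1-\xi^2)/(1+\xi^2)$. Translating $x$ in the product formula, we
obtain the first of the identities
$$
\frac{1-|\sinl z|^2}{1+|\sinl z|^2}=\cosl(x+y)\cosl(x-y),\qquad
\tan\Big(\frac\pi4+\arg\sinl z\Big)=\frac{\sinl(x+y)}{\sinl(x-y)} .
$$
In the second, both sides equal $(P+Q)/(P-Q)$. In the coordinates $x\pm y$ on
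each plane, both equations (\ref{holo}) thus become (\ref{lemn}), up to a
translation and a permutation of the variables.
\hfill$\square$

\medskip
A third term makes $u_1$ and $u_2$ independent, and the equation becomes much
more rigid. We shall use Pexider's equation \cite{Ac} in the following form:
if $g_1(u_1)+g_2(u_2)+g_3(u_3)$ is constant for $u_1+u_2+u_3=0$, then the
differentiable functions $g_i$ are affine with a common slope.

\begin{lem}
Let $F=F_1+F_2+F_3$, where $F_1$ and $F_2$ are free terms of two variables and
$F_3$ has any positive number of variables. If $F=0$ is minimal and is not a
cylinder, there are constants $\gamma$ and $\mu$ such that, identically,
\begin{equation}
\Delta F=\gamma,\qquad \Delta_\infty F=\gamma|\nabla F|^2+\mu F .
\label{const}
\end{equation}
\end{lem}
\noindent{\it Proof:}
Use $(u_i,A_i)$ as coordinates for $i=1,2$. Differentiating (\ref{mc}) along
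the level sets of two different terms gives $dA_i\,dD_j+dA_j\,dD_i=0$. For the
pair $1,2$ the variables are independent, so
$$D_1=-\lambda A_1+\beta_1(u_1),\qquad D_2=\lambda A_2+\beta_2(u_2)$$
with a constant $\lambda$. The other two pairs give
$dD_3=\lambda\,dA_3=-\lambda\,dA_3$ along the level sets of $F_3$. So $D_3$ is
a function of $u_3$, and if $\lambda\ne0$ so is $A_3$.

Suppose $\lambda\ne0$, and rescale $F$ so that $\lambda=1$. The derivatives of
(\ref{mc}) with respect to $A_1$ and $A_2$ show that
$$K_1=b_1A_1-\delta_1,\qquad K_2=-b_2A_2+\delta_2,$$
where $b_i$ and $\delta_i$ are functions of $u_i$, and
\begin{equation}
b_1=A_3-D_3-\beta_2,\qquad b_2=A_3+D_3+\beta_1 .
\label{pex}
\end{equation}
These are Pexider equations, so all the functions in them are affine. The
functions $e^{F_1}$ and $e^{-F_2}$ satisfy (\ref{sysF}), with
$$
(\phi,\psi,\delta)=(t\beta_1,\,tb_1,\,t^3\delta_1)
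\qquad\text{and}\qquad
(\phi,\psi,\delta)=(-t\beta_2,\,tb_2,\,t^3\delta_2)
$$
respectively. In (\ref{o1}) we have $\psi''=\pm b_i'/t$, while the other terms
are combinations of $t$ and $t\log t$. Hence $b_1$ and $b_2$ are constant. By
the equality of slopes in (\ref{pex}), so are $\beta_1$, $\beta_2$, $A_3$ and
$D_3$. Bochner's identity
$$|\nabla^2F_3|^2=\tfrac12\Delta A_3-\nabla F_3\cdot\nabla D_3$$
shows that $F_3$ is affine. What remains of (\ref{mc}) is
$\delta_1-\delta_2=A_3(\beta_1+\beta_2)$, so $\delta_1$ and $\delta_2$ are
constant. Since $b_1+\beta_2=A_3>0$, Lemma 3(b) applies to at least one of
$e^{F_1}$ and $e^{-F_2}$. Thus $F_1$ or $F_2$ has constant derivative in a
fixed direction. So does $F_3$, and the hypersurface is a cylinder.

Therefore $\lambda=0$, and each $D_i$ is a function of $u_i$. Write
(\ref{mc}) as $(\sum A_i)(\sum D_i)=\sum E_i$. Then
$$
\sum D_i=\frac{\partial E_1}{\partial A_1}=\frac{\partial E_2}{\partial A_2},
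$$
and this must be a constant $\gamma$. It follows that
$\sum(E_i-\gamma A_i)=0$, so each $E_i-\gamma A_i$ is a function
$\delta_i(u_i)$. By Pexider's equation the $D_i$ are affine with a common
slope $\ell$, and the $\delta_i$ are affine with a common slope $\mu$.

The term $F_1$ satisfies (\ref{sysF}) with $\phi=D_1$, $\psi=D_1-\gamma$ and
$\delta=\delta_1$. If $\ell\ne0$, then (\ref{o1}) gives $p=0$ and (\ref{o2})
gives $\psi=7\phi$. This is impossible, as $\phi$ and $\psi$ both have slope
$\ell$. So $\ell=0$, and summing over $i$ gives (\ref{const}).
\hfill$\square$

\medskip
\noindent{\it Proof of Theorem 2:}
Assume that $M$ is not a cylinder. A parallel term of two variables is then a
function of the distance to a point, and makes $M$ rotational. So we may
assume that all terms of two variables are free.

Merge pairs of one-variable terms into free terms for as long as this is
possible. If two or more one-variable terms are left, their sum is
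$\frac a2|y|^2$ plus a constant, with $a\ne0$. Thus, if there is at most one
free term, $M$ has the form $|y|^2=\Phi(x_1,x_2)$. If there are two free terms
and no others, the proof of Theorem 1 gives (\ref{lemn}), (\ref{hel}) or the
cone with $r=s=2$.

In every other case Lemma 5 applies to $F=\sum F_j$. Since the terms have
disjoint variables, (\ref{const}) shows that $D_j$ and
$E_j-\gamma A_j-\mu F_j$ are constant for each $j$. The terms of one variable
are therefore polynomials of degree at most two. A free term satisfies
(\ref{sysF}) with $\phi=D_j$, $\psi=D_j-\gamma$ and $\delta'=\mu$. By Lemma
3(a) it is a quadratic polynomial, or else $p\ne0$ and $\phi=\psi=0$. In the
latter case (\ref{o2}) gives $\delta=0$, so that the term is an angle and
$\gamma=\mu=0$.

For a polynomial term $F_j$ with Hessian $S$, differentiating
$E_j-\gamma A_j-\mu F_j$ once and twice gives
\begin{equation}
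(2S^2-2\gamma S-\mu)\nabla F_j=0,\qquad (2S^2-2\gamma S-\mu)S=0 .
\label{hess}
\end{equation}
If an angle occurs, then $S^3=0$ and so every polynomial term is affine. There
is at most one such term because $M$ is not a cylinder, and we have
(\ref{hel}).

If no angle occurs, $F$ itself is a polynomial satisfying (\ref{hess}), and
its Hessian $S$ has trace $\gamma$. Were $\mu=0$, the eigenvalues of $S$ would
be $0$ or $\gamma$. Then $S$ would have rank at most one and $M$ would be a
cylinder. So $\mu\ne0$, and $\nabla F$ takes values in the image of $S$. As
$M$ is not a cylinder, $S$ is invertible. Take the critical point of $F$ as
origin; there $F=0$ by (\ref{const}). Thus $M$ is a quadratic cone and $S$ is
indefinite. By (\ref{hess}), $S$ has two eigenvalues $a$ and $a'$, with
$a+a'=\gamma$. If their multiplicities are $r$ and $s$, the trace gives
$(r-1)a+(s-1)a'=0$. This is the cone in the statement.
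\hfill$\square$

\medskip
The same argument gives a converse to the superposition principle.

\begin{col}
Under the hypotheses of Lemma 5, either $F_1$ and $F_2$ are both quadratic
polynomials, or both are angles and $F_3$ is perfectly harmonic.
\end{col}
\noindent{\it Proof:}
As above, each of $F_1$ and $F_2$ is a quadratic polynomial or an angle. If
one is an angle, then $\gamma=\mu=0$. The other cannot be a polynomial, since
by (\ref{hess}) it would be affine and hence parallel. Angles are perfectly
harmonic, so (\ref{const}) reduces to $\Delta F_3=\Delta_\infty F_3=0$.
\hfill$\square$

\end{document}
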